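\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rotor}{\textsc{Rotor}}

\title{Deterministic Dynamic Edge Coloring with Almost Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many edges a deterministic algorithm must recolor to keep a fully dynamic graph properly edge colored with close to $\Delta$ colors, where $\Delta$ bounds the degrees. This number is the \emph{recourse}. For $(1+\eps)\Delta$ colors, constant recourse is known to suffice for randomized algorithms against an oblivious adversary. The best deterministic bound has been $O(\log n)$.

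We give a deterministic algorithm that maintains a $(1+\eps)\Delta$-edge-coloring of a general simple graph with amortized recourse $2^{O(\log^* n)}$, for every fixed $\eps>0$ and every $\Delta\ge\poly(1/\eps)$. Its amortized update time is $2^{O(\log^* n)}\log\Delta$, where the previous deterministic bound was $2^{\tilde O(\sqrt{\log n})}$. The main ingredient is an analysis of a simple rule for dynamic sinkless orientation, in which a sink reverses its edges in round-robin order. We show that this rule makes $2^{O(\log^* n)}$ amortized reversals on every update sequence. We then reduce edge coloring to a number of sinkless orientation layers that does not depend on $\Delta$.
\end{abstract}

\section{Introduction}

A proper edge coloring gives different colors to edges that share an endpoint. A graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and by Vizing's theorem~\cite{Viz} a simple graph never needs more than $\Delta+1$. If edges arrive one at a time and their colors are final, then $2\Delta-1$ colors suffice, and in general no smaller palette does~\cite{BMN}.

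In the \emph{fully dynamic} model, edges are inserted and deleted, all degrees stay at most $\Delta$, and the algorithm may change the colors of old edges. The number of such changes is its \emph{recourse}. Kaplan, Naori and Sadeh~\cite{KNS} asked whether $\Delta+c$ colors, with $c\le\Delta-2$, can be maintained with recourse that does not depend on the number $n$ of vertices. For randomized algorithms facing an oblivious adversary, the answer is positive when $c=\eps\Delta$ and $\Delta$ is above a constant threshold~\cite{BCPS,GP}.

Much less is known without randomization. Constant amortized recourse is achieved in~\cite{KNS} on incremental forests, and on \emph{rooted} fully dynamic forests with $2\Delta-2$ colors. Unrooted forests and smaller palettes are left open there. On general graphs, the best bound for $(1+\eps)\Delta$ colors is $O(\log n)$, and there are reasons to suspect that the logarithm is inherent. For fixed $\Delta$, some colorings cannot be extended to a new edge without $\Omega(\log n)$ changes~\cite{CHLPU}. Moreover, an adversary can make the greedy algorithm pay this much per update indefinitely, even on forests~\cite{KNS}. This paper is about the following question.

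\begin{center}
\fbox{\parbox{0.9\textwidth}{Can a deterministic algorithm color a fully dynamic general graph with close to $\Delta$ colors and avoid the logarithmic dependence of the recourse on $n$?}}
\end{center}

\medskip\noindent\textbf{\large Our results.}
The answer is yes. For $\Delta\ge\poly(1/\eps)$, we maintain a $(1+\eps)\Delta$-edge-coloring of any simple graph deterministically, with amortized recourse
\[
2^{O(\log^2(1/\eps)\cdot\log^* n)} .
\]
For fixed $\eps$ this is $o(\log\log\cdots\log n)$ for any fixed number of logarithms, and it does not depend on $\Delta$. Deterministic algorithms need $\Omega(1)$ amortized recourse~\cite{KNS}, so the bound is within a factor $2^{O(\log^* n)}$ of optimal. On the way we obtain bounds of the same form for sinkless orientation and degree splitting. Table~\ref{tab} compares the result with earlier ones.

\begin{table}[h]
\centering\small
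\begin{tabular}{|l|l|l|l|l|}
\hline
Setting & Source & Colors & Recourse & Notes\\
\hline\hline
Oblivious adv. & \cite{GP} & $(1+\eps)\Delta$ & $\poly(1/\eps)$ & Expected; also time.\\
\hline
Adaptive adv. & \cite{HMRST} & $(1+\eps)\Delta$ & $(\Delta\log n)^{O(\log(1/\eps))}$ & Amortized; also time.\\
\hline
Deterministic & \cite{KNS} & $2\Delta-2$ & $O(1)$ & Amortized; rooted forests.\\
& \cite{Chr23} & $\Delta+1$ & $O(\Delta^7\log n)$ & Worst case.\\
& \cite{BD} & $(1+\eps)\Delta$ & $O(\eps^{-4}\log n)$ & Worst case; by search.\\
& \cite{Chr26} & $(1+\eps)\Delta$ & $2^{\tilde O(\sqrt{\log n})}$ & Amortized; also time.\\
& Thm.~\ref{thm:main} & $(1+\eps)\Delta$ & $2^{O(\log^* n)}$ & Amortized.\\
\hline
\end{tabular}
\caption{Recourse bounds for fully dynamic edge coloring. The last two rows assume that $\eps$ is fixed. The first two rows and the last one need $\Delta\ge\poly(1/\eps)$.}\label{tab}
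\end{table}

The result does not settle the question of~\cite{KNS} in full. Our bound still grows with $n$, it is amortized, and it covers only $c\ge\Delta^{1-\kappa}$ for a constant $\kappa>0$ and sufficiently large $\Delta$.

Our objective is recourse, but the algorithm is also fast. For fixed $\eps$, its amortized update time is $2^{O(\log^* n)}\log\Delta$. For comparison, the standard deterministic data structure for the greedy palette of $2\Delta-1$ colors takes $O(\log\Delta)$ time~\cite{BCHN}.

\medskip\noindent\textbf{\large Paper organization.}
Sections~\ref{sec:related} and~\ref{sec:prelim} cover related work and notation. Section~\ref{sec:overview} states the theorems and explains the ideas. Section~\ref{sec:rotor} analyzes the orientation rule, and Section~\ref{sec:color} builds the coloring algorithm from it. Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{app:time} bounds the running time, and Appendix~\ref{app:points} proves a combinatorial lemma used in Section~\ref{sec:rotor}.

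\subsection{Related Work}\label{sec:related}

Worst-case recourse bounds come from short augmenting subgraphs, such as multi-step Vizing chains~\cite{Chr23,BD} and shift-trees~\cite{SK}. These apply to an arbitrary current coloring, so they cannot beat the lower bound of Chang, He, Li, Pettie and Uitto~\cite{CHLPU}. Bounds independent of $n$ were obtained by the nibble method, first for large $\Delta$~\cite{BGW,BCPS} and recently, by Ghaffari and Peng~\cite{GP}, for all $\Delta$ above a constant. These analyses need the updates to be independent of the random choices. Haeupler et al.~\cite{HMRST} handle an adaptive adversary through a dynamic Lov\'asz Local Lemma, with bounds that grow with $\log n$ and $\Delta$. Christiansen~\cite{Chr26} gave a deterministic algorithm with subpolynomial update time.

Sinkless orientation was introduced in distributed computing~\cite{Brandt}, and Ghaffari and Su~\cite{GS} connected it to degree splitting and edge coloring. In the dynamic setting, Gupta et al.~\cite{GGKKS} maintain orientations of polylogarithmic discrepancy with polylogarithmic recourse. For low out-degree orientations of \emph{sparse} graphs, the logarithmic bound of Brodal and Fagerberg~\cite{BF} was very recently improved~\cite{HW}, down to an iterated-logarithmic bound~\cite{Iter}. Our graphs are not sparse, and we do not use those results. Still, the part of the graph in which our rule is active is sparse, so the iterated logarithm may have a common source.

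Several of our tools are borrowed. The rule we analyze is a link-reversal rule~\cite{GB} in the style of the rotor-router~\cite{PDDK}. Lemma~\ref{lem:points} adapts the recursion for the interior point problem in differential privacy~\cite{BNS,BNSV}. Lemma~\ref{lem:split} is a dynamic version of the path decomposition of Ghaffari et al.~\cite{GHKMSU}. Halving along trails goes back to Gabow~\cite{Gab}, and balancing loads along an expander and splitting a graph by random-like bipartitions are standard ideas (see~\cite{RSW,KS}). The treatment of displaced edges in Lemma~\ref{lem:reduce} is inspired by colorings of low-arboricity graphs~\cite{BCPSarb,CRV}. What is new is the amortized analysis of Section~\ref{sec:rotor}, and the combination of these tools into a dynamic reduction whose depth does not depend on $\Delta$.

\subsection{Preliminaries}\label{sec:prelim}

The input is a simple graph on $n$ vertices, initially without edges, and the degree bound $\Delta\le n$ is known in advance. \emph{Amortized recourse} $A$ means that every sequence of $T$ updates causes at most $AT$ recolorings. Logarithms are base $2$, and $\log^* x$ is the number of times $\log$ must be applied to $x$ to reach a value at most $1$.

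Auxiliary graphs may have parallel edges and loops. Every edge has two \emph{ends}, and the degree of a vertex is its number of ends. An orientation makes one end of each edge the tail and the other the head.

Our algorithm is a chain of \emph{layers}. Each layer is a deterministic dynamic algorithm whose input is determined by the earlier layers. It has \emph{overhead} $A$ if, starting from the empty input, it makes at most $A$ times as many output changes as it has received input changes. After an update, a layer waits until the earlier layers have finished, and then processes the deletions it received before the insertions. Since the guarantees hold for every input sequence, the overhead of a chain is at most the product of the overheads of its layers.

We often keep a changing set divided into pairs, or into triples, with at most one incomplete part. This takes $O(1)$ changes per insertion or deletion: a new element joins the incomplete part, and a gap is filled from the incomplete part.

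\section{Technical Overview}\label{sec:overview}

We first describe the orientation rule and why it is efficient, and then how a coloring is derived from it.

\subsection{Sinkless Orientation}

Consider an oriented multigraph of maximum degree $3$. We call its vertices \emph{nodes}. A \emph{sink} is a node with three ends, all of them heads. Each node has three ports for its ends, and a pointer to one of the ports.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Algorithm} \rotor. A new edge takes free ports and is oriented arbitrarily. A deleted edge is simply removed. After each update, while some node is a sink, that node \emph{fires}: it reverses the edge in the port indicated by its pointer, and moves the pointer to the next port in cyclic order.}}
\end{center}

\begin{theorem}\label{thm:rotor}
On a fully dynamic multigraph with $N$ nodes and maximum degree $3$, \rotor{} maintains an orientation without sinks. Starting with no edges, $T$ updates cause at most $T\cdot 2^{O(\log^* N)}$ firings.
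\end{theorem}

\begin{proof}[Proof Sketch]
As long as no update interferes, two things are true. Adjacent nodes fire nearly the same number of times in every time interval, because they take turns reversing their common edge. Also, a node that has fired has at most one outgoing edge. So if a node fires many times undisturbed, a large ball around it consists of nodes of degree $3$ and out-degree at most $1$. At any single moment, few nodes can be the center of such a ball, since the nodes of out-degree at most $1$ span at most one edge per node.

The difficulty is that different nodes may be centers at different moments, and the adversary may run different regions at very different speeds. No single snapshot need contain a significant part of the activity. We therefore let each firing name a list of only $2^{O(\log^* N)}$ moments, computed from the times of the next few firings of the same node. We can arrange that firings of nearby nodes always name a common moment. Each pair of nearby firings is then examined in a snapshot that both of them named. Counting these pairs in two ways shows that at most half of all firings are far from every update.
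\end{proof}

\subsection{From Orientations to Colorings}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $\eps\in(0,1/2]$ and $\Delta\ge\eps^{-C}$, a deterministic algorithm maintains a proper edge coloring of a fully dynamic simple graph of maximum degree $\Delta$, using at most $(1+\eps)\Delta$ colors, with amortized recourse $2^{O(\log^2(1/\eps)\log^* n)}$.
\end{theorem}

Sinkless orientation lets us split a graph into two halves with nearly equal degrees. Repeating this $\log\Delta$ times would multiply the overheads, and the product would be polynomial in $\Delta$ even if each overhead were a constant. We instead use three stages whose depth depends only on $\eps$.

The first stage partitions the edges into groups of degree $\poly(1/\eps)$. It starts from a greedy partition, which wastes a factor of $2$, and spreads each group evenly over its neighbors in an expander on the groups. Afterwards each vertex is overloaded in very few groups, and the few excess edges can be placed greedily.

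The second stage divides each group into bipartite graphs. Vertices within distance two get nearly orthogonal sign vectors, and each coordinate defines a bipartition. Every edge is assigned to a coordinate that separates its endpoints and is balanced at both of them.

The third stage halves each bipartite graph along trails until only matchings remain. To keep changes local, long trails are cut by discarding a few edges. Sinkless orientation spreads the discarded edges over the vertices, so a small extra palette suffices for them.

\section{Sinkless Orientation: A Formal Account}\label{sec:rotor}

A \emph{step} is an update or a firing. Time is measured in steps, and the graph at time $t$ is the oriented graph just after step $t$. Let $n_v(I)$ be the number of firings of $v$ in the time interval $I$.

\begin{observation}\label{obs:rotor}
(a) If $v$ has fired since the last update incident to it, then $v$ has at most one outgoing edge. (b) If $u$ and $v$ are adjacent throughout $I$, and no update in $I$ is incident to either of them, then $n_u(I)\le n_v(I)+7$.
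\end{observation}

\begin{proof}
(a) Just after firing, $v$ has exactly one outgoing edge. Firings of other nodes can only take outgoing edges away from $v$.

(b) Let $e$ join $u$ and $v$. Node $u$ reverses $e$ at least $\lfloor n_u(I)/3\rfloor$ times, and $v$ reverses it at most $\lceil n_v(I)/3\rceil$ times. Reversals of $e$ alternate between $u$ and $v$. Hence $\lfloor n_u(I)/3\rfloor-1\le\lceil n_v(I)/3\rceil$, which gives the claim.
\end{proof}

The next lemma produces the lists of moments. Two multisets $X,X'$ of integers are \emph{$s$-close} if, for every $t$, their numbers of elements that are at most $t$ differ by at most $s$. Define $j(M)=0$ for $M\le3$, and $j(M)=1+j(\lceil\log(M+1)\rceil)$ otherwise. Then $j(M)=\log^* M+O(1)$.

\begin{lemma}[Common points]\label{lem:points}
Let $j=j(M)$, let $s\ge1$, and let $K\ge12\cdot4^j s$ be a power of two. One can assign to every multiset $X$ of $K$ elements from $\{0,\dots,M\}$ a set $S(X)\subseteq\{0,\dots,M\}$ of size at most $4\cdot9^j$, with the following property. If $X$ and $X'$ are $s$-close, then $S(X)\cap S(X')$ contains a point of the interval $[\min X,\max X]$.
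\end{lemma}

The proof is in Appendix~\ref{app:points}. The lists are used only in the analysis.

\begin{lemma}\label{lem:block}
Consider at most $M$ consecutive steps, where $M\ge2$. Suppose that they contain $T$ updates and $R$ firings, made by $N'$ distinct nodes. Then $R\le(T+N')\cdot2^{O(\log^* M)}$.
\end{lemma}

\begin{proof}
Number the steps from $1$ and ignore all firings outside this block. Let $j=j(M)$ and $g=4\cdot9^j$. Let $r$ be the least positive even integer with
\begin{equation}\label{eq:r}
2^{r/2}\ge2(7r+2)g .
\end{equation}
Let $s=7r$, and let $K$ be the least power of two that is at least $12\cdot4^js$. Both $2^r$ and $K$ are $2^{O(\log^* M)}$.

\medskip\noindent\textbf{Good firings.}
An update \emph{disturbs} $v$ if, just before it, one of its endpoints is within distance $r$ of $v$. Each update disturbs at most $6\cdot2^r$ nodes. The updates that disturb $v$ divide the firings of $v$ into \emph{runs}, and there are at most $N'+6\cdot2^rT$ nonempty runs in total. A firing is \emph{good} if its run has at least $s+1$ firings before it, and at least $K+s$ firings from it onward. The number of firings that are not good is at most
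\[
(K+2s)(N'+6\cdot2^rT)=(T+N')\cdot2^{O(\log^* M)} .
\]
It therefore suffices to show that at most $R/2$ firings are good.

\medskip\noindent\textbf{The surroundings of a good firing.}
Let $f$ be a good firing of $v$, at time $t_f$. Let $J$ be the interval from the first to the last firing of its run. No update in $J$ is incident to a node within distance $r$ of $v$. Applying Observation~\ref{obs:rotor}(b) along a shortest path, every such node $w$ satisfies
\begin{equation}\label{eq:sync}
|n_v(I)-n_w(I)|\le s\qquad\text{for every interval } I\subseteq J .
\end{equation}
Thus, within $J$, node $w$ fires at least once before $t_f$, and at least $K$ times from $t_f$ onward. In particular $w$ has degree $3$ and no loop. By Observation~\ref{obs:rotor}(a), it has at most one outgoing edge from time $t_f$ to the end of $J$.

It follows that at least $2^r$ non-backtracking walks of length $r$ start at $v$. Let $P$ be one of them, and let $w$ be its last node. Let $f'$ be the first firing of $w$ at time $t_f$ or later. For any firing $h$, let $X(h)$ be the set of times of $K$ consecutive firings of the same node, starting with $h$. The sets $X(f)$ and $X(f')$ exist and lie in $J$, and by~\eqref{eq:sync} they are $s$-close. Lemma~\ref{lem:points} gives a time
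\[
t\in S(X(f))\cap S(X(f')),\qquad\text{with } t\in J \text{ and } t\ge t_f .
\]

At time $t$, no node of $P$ has two outgoing edges. So $P$ consists of some edges that point toward $w$, followed by edges that point toward $v$. If the first $r/2$ edges point toward $w$, we charge the pair $(f,P)$ to $f$. Otherwise the last $r/2$ edges point toward $v$, and we charge the pair to $f'$.

\medskip\noindent\textbf{Counting the charges.}
Fix a firing $h$ that is charged. There are at most $g$ choices for $t\in S(X(h))$. Read the walk starting from the node of $h$. Each of its first $r/2$ edges is the unique outgoing edge, at time $t$, of the node it leaves. Given $t$, there are therefore at most $2^{r/2}$ choices for $P$.

If $h$ is charged in the role of $f$, this determines the pair. Suppose it is charged in the role of $f'$. Then $P$ determines $v$, and $t$ determines the run of $f$. Node $w$ does not fire between the earliest possible $f$ and the step just before $f'$. By~\eqref{eq:sync}, node $v$ fires at most $s$ times in that interval. Allowing also for $f=f'$, there are at most $s+1$ choices for $f$.

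So each firing receives at most $(s+2)g\,2^{r/2}$ charges, which is at most $2^r/2$ by~\eqref{eq:r}. Each good firing creates at least $2^r$ charges. Hence at most $R/2$ firings are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotor}]
By adding isolated nodes, we may assume that $N$ exceeds a suitable constant. Take any finite prefix of the execution containing at most $T$ updates. Divide it into blocks of $M=N^2$ steps, of which only the last may be shorter. Let $A=2^{O(\log^* N)}$ be the factor given by Lemma~\ref{lem:block}, so that $M\ge(2A+1)N$.

A full block with $T_i$ updates satisfies $M\le T_i+(T_i+N)A$. This forces $T_i\ge N$, so the block has at most $2AT_i$ firings. At most $2T$ nodes ever had an edge, so the last block has at most $3AT$ firings. The total is at most $5AT$. This holds for every finite prefix, so in particular the loop of \rotor{} terminates after each update, and then no sink remains.
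\end{proof}

From now on, every auxiliary graph has at most $n^{O(1)}$ edges at any time. We write $\Gamma\ge2$ for the overhead in the following corollary.

\begin{corollary}\label{cor:third}
In a dynamic multigraph with arbitrary degrees, we can maintain an orientation in which every vertex $v$ has at least $\lfloor\deg(v)/3\rfloor$ tails, with overhead $\Gamma=2^{O(\log^* n)}$.
\end{corollary}

\begin{proof}
Keep the ends at each vertex divided into triples, with at most one incomplete part. Treat each part as a node, reusing the names of empty nodes, and run \rotor. Moving an end to another part is simulated by deleting and reinserting its edge. Each update thus causes $O(1)$ updates for \rotor, and every complete triple contains a tail.
\end{proof}

\section{Edge Coloring: A Formal Account}\label{sec:color}

Throughout this section, $\eps$ is smaller than a suitable absolute constant. We construct a coloring with $(1+O(\eps))\Delta$ colors and rescale $\eps$ at the end.

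\subsection{Splitting, Rounding and Selection}

\begin{lemma}[Splitting]\label{lem:split}
For $0<\eta\le1/2$, we can color the edges of a dynamic loopless multigraph red and blue so that every vertex $v$ has at most $(1+\eta)\deg(v)/2+3$ edges of each color. The overhead is $\Gamma^{O(\log(1/\eta))}$.
\end{lemma}

\begin{proof}
We maintain multigraphs $H_0,H_1,\dots,H_k$, where $H_0$ is the input. Each edge of $H_i$ represents a trail of at most $2^i$ input edges between its endpoints, and these trails partition the input.

To obtain $H_{i+1}$, orient $H_i$ by Corollary~\ref{cor:third}, and keep the tails at each vertex divided into pairs. For each complete pair, replace its two edges by one edge that joins their heads and represents the concatenated trail. This is well defined because every edge has exactly one tail. A vertex of degree $x$ in $H_i$ has degree at most $x-2\lfloor x/6\rfloor\le\frac23x+\frac53$ in $H_{i+1}$. For $k=O(\log(1/\eta))$, the degree of $v$ in $H_k$ is therefore at most $\eta\deg(v)+5$.

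Color each trail of $H_k$ alternately red and blue. Each passage of a trail through $v$ contributes one edge of each color. So the two counts at $v$ differ by at most $\eta\deg(v)+5$. Each of the $k$ layers has overhead $O(\Gamma)$, and coloring a new trail changes at most $2^k$ edges.
\end{proof}

When edges are assigned to groups, the \emph{load} of a group at $v$ is its number of edges incident to $v$.

\begin{lemma}[Rounding]\label{lem:round}
Suppose that every edge of a dynamic graph comes with a list of $m=2^j\ge2$ groups, possibly with repetitions. Suppose that each group shares lists with at most $w$ other groups. Let $y_v(g)$ be the number of occurrences of $g$ in the lists of the edges at $v$, divided by $m$. We can assign each edge to a group from its list so that the load of $g$ at $v$ is at most $(1+\eps)y_v(g)+12w$. The overhead is $\Gamma^{O(j\log(j/\eps))}$.
\end{lemma}

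\begin{proof}
We halve all lists $j$ times. In each round, pair up the positions of every list in a fixed way. From a pair with equal entries keep one entry. For groups $g<g'$, form a multigraph with a copy of edge $e$ for each pair $\{g,g'\}$ in the list of $e$. Split it by Lemma~\ref{lem:split} with $\eta=\eps/(2j)$. A red copy keeps $g$ and a blue copy keeps $g'$.

If $g$ occurs $x$ times in the lists at $v$ before a round, it occurs at most $(1+\eta)x/2+3w$ times after it. After $j$ rounds the count is at most $(1+\eta)^jy_v(g)+12w$, and $(1+\eta)^j\le1+\eps$. An update changes $m$ entries, and a changed entry affects one pair of the next round. This gives the overhead.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
In a bipartite graph of maximum degree $D$, consider a dynamic family of disjoint sets of $4^j$ edges each, where $j\ge1$. We can select one edge from each set so that every vertex is incident to at most $(2/3)^jD+2$ selected edges. The overhead, per insertion or deletion of a set, is $\Gamma^{O(j)}$.
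\end{lemma}

\begin{proof}
We halve all sets $2j$ times. In each round, pair up the remaining positions of every set in a fixed way. In the first $j$ rounds, represent each pair by an auxiliary edge that joins the left endpoints of its two members. Orient the auxiliary edges by Corollary~\ref{cor:third}, and drop the member that corresponds to the tail. A left vertex with $x$ remaining edges keeps at most $x-\lfloor x/3\rfloor\le\frac23x+\frac23$ of them. After $j$ rounds it has at most $(2/3)^jD+2$. In the last $j$ rounds do the same with the right endpoints. Each round has overhead $O(\Gamma)$, and an update changes $4^j$ positions.
\end{proof}

\subsection{Reducing the Degree}

We use the following form of the Margulis--Gabber--Galil expander~\cite{GG}; see~\cite[Section~8]{HLW}. For every perfect square $k$, there are $8$ explicit permutations of a $k$-element set such that the average $A$ of their permutation matrices satisfies $\|Ax\|_2\le0.89\|x\|_2$ whenever the entries of $x$ sum to zero.

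\begin{lemma}\label{lem:reduce}
There is a constant $C_0\ge9$ with the following property. Let $d\ge\eps^{-C_0}$ be an integer, and let $k$ be a perfect square with $\Delta\le kd$. We can partition the edges of a dynamic graph of maximum degree $\Delta$ into $k$ groups of maximum degree at most $(1+6\eps)d$. The overhead is $\Gamma^{O(\log^2(1/\eps))}$.
\end{lemma}

\begin{proof}
\textbf{A greedy partition.}
A new edge picks an \emph{initial group} whose load is less than $2d$ at both endpoints, and keeps it until it is deleted. Each endpoint excludes fewer than $k/2$ groups, so there is a choice. Let $x_v$ be the vector of initial loads at $v$. Its entries are at most $2d$ and their average is at most $d$.

\medskip\noindent\textbf{Spreading along the expander.}
Let $t=O(\log(1/\eps))$ satisfy $0.89^t\le\eps^2/4$, and let $m=8^t$. The matrix $A^t$ is the average of $m$ permutations $\pi_1,\dots,\pi_m$. Give an edge with initial group $a$ the list $(\pi_1(a),\dots,\pi_m(a))$, and apply Lemma~\ref{lem:round} with $w=m^2$. Choose $C_0$ so that $12m^2\le\eps d$.

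Here $y_v=A^tx_v$. Its entries are at most $2d$, and its Euclidean distance from the constant vector with the same average is at most $\frac{\eps^2}{4}\cdot2d\sqrt k$. Hence at most $\eps^2k/4$ of its entries exceed $(1+\eps)d$. After rounding, every load at $v$ is at most $3d$, and all but $\eps^2k/4$ of them are at most $B=\lceil(1+4\eps)d\rceil$.

\medskip\noindent\textbf{Placing the excess.}
In each group where its load $z$ exceeds $B$, a vertex \emph{marks} exactly $z-B$ of its edges. So a vertex marks at most $\eps^2kd/2$ edges. An edge marked by at least one endpoint is \emph{displaced}. One endpoint that marks it is its \emph{owner}, and the other endpoint is its \emph{host}. Edges that are not displaced stay in their groups. We place the displaced edges in groups so that, for each vertex $v$ and group $g$:
\begin{enumerate}
\item[(i)] $g$ has at most $B$ edges at $v$ that are either not displaced or hosted by $v$;
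\item[(ii)] $g$ has at most $\lceil\eps d\rceil$ displaced edges owned by $v$.
\end{enumerate}
A displaced edge can always be placed. Condition (i) is tight at its host for at most $\Delta/B\le(1-3\eps)k$ groups. Condition (ii) is tight at its owner for at most $\eps k/2$ groups. Together these are fewer than $k$ groups.

Each change made by the rounding layer changes $O(1)$ marks. We take out the displaced edges whose status or owner has changed. When an edge that is not displaced enters a group and violates (i) at $v$, we also take out one displaced edge hosted by $v$ in that group. Such an edge exists, since at most $B$ edges at $v$ in the group are not displaced. We then place all unplaced displaced edges one by one, which creates no new violation. This last layer thus has overhead $O(1)$. By (i) and (ii), every final load is at most $B+\lceil\eps d\rceil\le(1+6\eps)d$.
\end{proof}

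\subsection{Making the Groups Bipartite}

Let $D$ be the least power of two that is at least $\eps^{-C_0}$, and let $b$ be the least power of two that is at least $\eps^{-7}$. Define
\[
\rho=\left\lceil\frac{b}{1/2-3\eps}\right\rceil,\qquad d'=\lfloor(1-4\eps)\,2bD\rfloor .
\]
Note that $\rho D=(1+O(\eps))d'$ and $12\rho\le\eps D$.

\begin{lemma}\label{lem:bip}
We can partition the edges of a dynamic simple graph of maximum degree $d'$ into $\rho$ bipartite graphs of maximum degree at most $D$, each with an explicit bipartition. The overhead is $\Gamma^{O(\log^2(1/\eps))}$.
\end{lemma}

\begin{proof}
Fix $d'^2+1$ vectors in $\{-1,1\}^\rho$ whose pairwise inner products are at most $\eps^3\rho/2$ in absolute value. Random vectors have this property with positive probability. Indeed, by Hoeffding's inequality a given pair fails with probability at most $2e^{-\eps^6\rho/8}\le2e^{-1/(4\eps)}$, and there are only $\poly(1/\eps)$ pairs.

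Give each vertex $v$ one of these vectors, $\sigma_v$, so that vertices within distance two have different vectors. After an edge is inserted, every new conflict involves one of its endpoints, so it suffices to choose new vectors for these two greedily. Coordinate $i$ defines a bipartition by the signs $\sigma_v(i)$.

Call $i$ \emph{balanced} at $v$ if $|\sum_{u\sim v}\sigma_u(i)|\le\eps d'$. The neighbors of $v$ have distinct vectors, so
\[
\sum_{i=1}^{\rho}\Big(\sum_{u\sim v}\sigma_u(i)\Big)^2\le\rho d'+\frac{\eps^3\rho}{2}\,d'^2\le\eps^3\rho\,d'^2 .
\]
Hence at most $\eps\rho$ coordinates are unbalanced at $v$. The endpoints of an edge differ in at least $(1/2-\eps)\rho$ coordinates. At least $(1/2-3\eps)\rho\ge b$ of these are balanced at both endpoints, and the first $b$ of them form the list of the edge.

A coordinate occurs in the lists at $v$ only if it is balanced at $v$, and then it occurs at most $(1+\eps)d'/2$ times. Apply Lemma~\ref{lem:round} with $w=\rho$. Every load is at most
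\[
(1+\eps)^2\frac{d'}{2b}+12\rho\le(1-\eps)D+\eps D=D .
\]
An update changes the vectors of at most two vertices, and the lists of $O(d'^2)$ edges. We treat all these edges, including every edge at a vertex whose vector changed, as deleted and reinserted. This costs a factor $\poly(1/\eps)$ in the overhead.
\end{proof}

\subsection{Coloring the Bipartite Graphs}

\begin{lemma}\label{lem:halve}
We can maintain a proper coloring of a dynamic bipartite graph of maximum degree $D$, with an explicit bipartition, using at most $(1+\eps)D$ colors. The overhead is $\Gamma^{O(\log^2(1/\eps))}$.
\end{lemma}

\begin{proof}
Write $D=2^h$, so $h=O(\log(1/\eps))$. Choose $j=O(\log(1/\eps))$ such that $h\big((2/3)^jD+2\big)\le\eps D/2$, and let $\ell=4^j$. There are levels $i=0,\dots,h$. At level $i$, the edges not yet discarded are partitioned into $2^i$ classes of maximum degree at most $2^{h-i}$. We describe the layer that derives level $i+1$ from level $i$.

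At each vertex, keep the edges of each class divided into pairs. The pairs link the edges into trails, which may be closed. Keep each trail divided into \emph{segments} of fewer than $2\ell$ consecutive edges. A segment is \emph{short} if it has fewer than $\ell$ edges, and \emph{long} otherwise. A new edge starts as a segment of its own. We split a segment when a pair inside it is broken, and we merge two distinct consecutive segments whenever both are short. Each input change creates $O(1)$ segments and each merge removes one. So the amortized number of segment changes is $O(1)$.

Apply Lemma~\ref{lem:select} to the sets formed by the first $\ell$ edges of the long segments of all classes. Discard the selected edges. The trails fall into \emph{pieces} of fewer than $4\ell$ edges, because no two short segments are consecutive. A piece that is closed has even length, because the graph is bipartite. We can therefore color each piece alternately red and blue, and paired edges that both survive get different colors. The red and the blue edges of each class form two classes of level $i+1$, of maximum degree at most $2^{h-i-1}$.

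A changed edge, pair or selection affects $O(1)$ pieces, and we recolor only those. The overhead of the layer is thus $\ell\cdot\Gamma^{O(j)}=\Gamma^{O(j)}$, and the overhead of all $h$ layers is $\Gamma^{O(hj)}$.

The $D$ classes of level $h$ are matchings, and each gets its own color. By the choice of $j$, the discarded edges form a graph of maximum degree at most $\eps D/2$. We color it greedily with $\lfloor\eps D\rfloor$ further colors.
\end{proof}

\subsection{Putting the Layers Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lfloor d'/(1+6\eps)\rfloor$. Then $\eps^{-C_0}\le d\le\poly(1/\eps)$. Assume that $\Delta\ge d/\eps^2$, and let $k=\lceil\sqrt{\Delta/d}\,\rceil^2$. Then $\Delta\le kd\le(1+\eps)^2\Delta$.

Lemma~\ref{lem:reduce} partitions the graph into $k$ groups of maximum degree at most $d'$. Lemma~\ref{lem:bip} partitions each group into $\rho$ bipartite graphs. Lemma~\ref{lem:halve} colors each of those with a palette of its own. The coloring is proper, and the number of colors is at most
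\[
k\rho(1+\eps)D=(1+O(\eps))\,kd'=(1+O(\eps))\Delta .
\]
Since $1/\eps\le\Delta\le n$, every auxiliary graph has $n^{O(1)}$ edges, as assumed. The amortized recourse is at most the product of the three overheads, which is
\[
\Gamma^{O(\log^2(1/\eps))}=2^{O(\log^2(1/\eps)\log^* n)} .
\]
Finally, replace $\eps$ by a sufficiently small constant multiple of itself. For the original $\eps\le1/2$, the requirement on $\Delta$ follows from $\Delta\ge\eps^{-C}$ with $C$ large enough.
\end{proof}

\begin{remark}
Only Lemma~\ref{lem:bip} uses that the graph is simple. For a bipartite multigraph with a given bipartition, we skip that lemma and take $d=\lfloor D/(1+6\eps)\rfloor$, after doubling $D$. Theorem~\ref{thm:main} then holds with $n\Delta$ in place of $n$.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

We showed that a deterministic algorithm can maintain a $(1+\eps)\Delta$-edge-coloring of a general graph with almost constant amortized recourse. The logarithmic lower bounds for arbitrary colorings and for the greedy algorithm therefore do not reflect the amortized complexity of the problem. Several questions remain.

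\begin{enumerate}
\item Is the dependence on $\log^* n$ necessary? It enters only through Theorem~\ref{thm:rotor}. Any deterministic algorithm for sinkless orientation with constant amortized recourse would make the bound of Theorem~\ref{thm:main} independent of $n$.
\item What happens with very few extra colors? Our reduction needs $c\ge\Delta^{1-\kappa}$, so it says nothing about $\Delta+1$ colors.
\item Can the amortized bound be turned into a sublogarithmic worst-case bound? By~\cite{CHLPU}, such an algorithm would have to avoid the hard colorings altogether.
\item Does the method of common points extend to the dynamic Lov\'asz Local Lemma against an adaptive adversary~\cite{HMRST}? Our proof uses that adjacent nodes fire almost equally often, which has no direct counterpart there.
\end{enumerate}

\appendix

\section{Running Times}\label{app:time}

\begin{theorem}
After preprocessing that takes $O(n)$ time plus time depending only on $\eps$, the algorithm of Theorem~\ref{thm:main} has amortized update time $2^{O(\log^2(1/\eps)\log^* n)}\log\Delta$.
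\end{theorem}

\begin{proof}
The sign vectors of Lemma~\ref{lem:bip} depend only on $\eps$, and we find them by exhaustive search during preprocessing. The overhead bounds also bound the total number of firings and of input and output changes over all layers. It suffices to spend $\poly(1/\eps)\log\Delta$ time on each of these.

\rotor{} keeps a list of sinks and takes $O(1)$ time per step. Every vertex keeps its edges, and its records in the various layers and groups, in balanced search trees of size $\poly(\Delta)$. Records are created only when needed. Pairs, triples and marks are kept in linked lists. Trails in Lemma~\ref{lem:split}, lists, distance-two neighborhoods within a group, segments, pieces and the final greedy palettes all have size $\poly(1/\eps)$, so we can scan them.

It remains to implement the two greedy choices in Lemma~\ref{lem:reduce}. Each asks for a group outside two blocked sets, one for each endpoint, whose sizes sum to less than $k$. As in~\cite{BCHN}, store each blocked set in a binary trie over the groups, with a count at every trie node. Starting at the root, always move to a child whose two counts sum to less than the number of groups below it. This reaches an unblocked group in $O(\log k)$ steps, and the counts can be updated in the same time.
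\end{proof}

\section{Additional Technical Analyses}\label{app:points}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
We use induction on $j=j(M)$. If $j=0$, then $M\le3$, and we take $S(X)=\{0,\dots,M\}$.

Let $j\ge1$ and $h=\lceil\log(M+1)\rceil$. A \emph{dyadic interval of level $\lambda$} is a set of the form $\{a2^\lambda,\dots,(a+1)2^\lambda-1\}$. For $0\le\lambda\le h$, let $q_X(\lambda)$ be the largest number of elements of $X$ in one dyadic interval of level $\lambda$. This function is nondecreasing, and $q_X(h)=K$.

Let $Y$ be the multiset of $K/2$ elements from $\{0,\dots,h\}$ that has exactly $\max\{q_X(\lambda)-K/2,0\}$ elements at most $\lambda$, for every $\lambda$. We have $j(h)=j-1$ and $K/2\ge12\cdot4^{j-1}\cdot2s$. So the induction hypothesis, with $2s$ in place of $s$, defines a set $S(Y)$.

For each $\lambda\in S(Y)$, consider the dyadic intervals of level $\lambda$ that contain at least $K/3$ elements of $X$. There are at most three. For each of them take its first point, its last point and, if $\lambda\ge1$, the first point of its right half. Let $S(X)$ consist of those of these points that are at most $M$. Then $|S(X)|\le9|S(Y)|\le4\cdot9^j$.

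Now let $X$ and $X'$ be $s$-close. Their counts in any interval differ by at most $2s$, so the corresponding multisets $Y$ and $Y'$ are $2s$-close. By induction there is a level $\lambda\in S(Y)\cap S(Y')$ with $\min Y\le\lambda\le\max Y$.

Since $\lambda\ge\min Y$, some dyadic interval $I$ of level $\lambda$ contains more than $K/2$ elements of $X$. It contains more than $K/2-2s\ge K/3$ elements of $X'$. So $I$ is used in the construction of both $S(X)$ and $S(X')$. It remains to check that one of its chosen points lies in $[\min X,\max X]$.

If $X$ has an element to the left of $I$, the first point of $I$ does. If $X$ has an element to the right of $I$, the last point does. Otherwise $X$ lies inside $I$. If $\lambda=0$, the only point of $I$ is $\min X$. If $\lambda\ge1$, then $\lambda\le\max Y$ gives $q_X(\lambda-1)<K$. So both halves of $I$ meet $X$, and the first point of the right half lies in $[\min X,\max X]$.
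\end{proof}

\end{document}
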